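\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
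\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Where do syzygies begin under semiample growth?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety over an algebraically closed field, embedded by a line bundle that grows in a semiample direction. We determine, up to constant factors, where the rows of the Betti table begin. For smooth varieties without intermediate cohomology we also determine where they end. The orders of growth are the smallest dimensions of the images, under the semiample fibration, of subschemes with nonzero top cohomology. This extends the theorems of Ein--Lazarsfeld and Park to the setting proposed by Bruce. For toric varieties, flag varieties and complex Fano varieties, we locate the beginning of each row uniformly for all sufficiently ample line bundles.
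\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of any characteristic, $X$ be a projective variety of dimension $n\ge2$ over $\Bbbk$, and $B$ be a coherent sheaf with support $X$. For a very ample line bundle $L$, put $V=H^0(X,L)$ and $r=\dim V-1$. The \emph{Koszul cohomology group} $K_{p,q}(B;L)$ is the middle cohomology of
$$
\Wedge^{p+1}V\otimes H^0(B\otimes L^{q-1})\to\Wedge^{p}V\otimes H^0(B\otimes L^{q})\to\Wedge^{p-1}V\otimes H^0(B\otimes L^{q+1}).
$$
Its dimension is the entry in column $p$ and row $q$ of the Betti table of $\bigoplus_m H^0(B\otimes L^m)$.

\medskip

The systematic study of these groups was started by Green \cite{Green}. For $L=P+dA$ with $A$ ample and $d\gg0$, Ein and Lazarsfeld \cite{EL} discovered that rows $1,\ldots,n$ are almost entirely nonzero (see also \cite{EEL}). They conjectured that row $q$ begins at a column of order $d^{q-1}$. Park \cite{Park1} proved this, using a reduction due to Raicu \cite{Raicu}, and he later determined the order of growth at both ends of each row \cite{Park2}.

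\medskip

Bruce \cite{Bruce} proposed the case where $A$ is only semiample. She found nonvanishing ranges for products of two projective spaces, and observed that the behavior is governed by neither the dimension of $X$ nor the Iitaka dimension of $A$. This paper addresses the following general form of \cite[Question 1.2]{Bruce}.
\begin{itemize}
\item \emph{When $L$ grows in a semiample direction, for which $p$ is $K_{p,q}(B;L)\neq0$?}
\end{itemize}
We answer it up to constant factors, which is the precision of the theorems just quoted. Fix line bundles $A$, $H$, $P$ with $A$ semiample and $H$ ample, and let $f$ be the morphism defined by a globally generated multiple of $A$. We consider
$$
L=P+dA+eH,\qquad d\ge0,\quad e\gg0 .
$$
Semiample growth means that $e$ is fixed and $d\to\infty$. For $0\le j\le n-1$ we set
$$
\alpha_j(B):=\min\big\{\dim f(Z)\;\big|\; Z\subset X\text{ a closed subscheme},\ \dim Z=j,\ H^j(Z,B|_Z)\ne0\big\}
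$$
and
$$
\lambda_j(B):=(d+e)^{\alpha_j(B)}\,e^{\,j-\alpha_j(B)} .
$$
Such subschemes $Z$ always exist (Lemma \ref{lem_divisor}).

\begin{headthm}[Theorem \ref{thm_vanishing}, Proposition \ref{prop_nonvanishing}]\label{thmA}
There is a constant $C$ such that the following hold for all $d\ge0$, $e\ge C$ and $2\le q\le n$:
\begin{enumerate}[\rm (a)]
\item $K_{p,q}(B;L)=0$ for $p\le\lambda_{q-1}(B)/C$.
\item $K_{p,q}(B;L)\ne0$ for $C\lambda_{q-1}(B)\le p\le(1-C/e)\,r$.
\end{enumerate}
\end{headthm}

For a fixed large $e$, row $q$ therefore begins at a column of order exactly $d^{\alpha_{q-1}(B)}$. For $d=0$ we recover the order $e^{q-1}$ of \cite{EL,Park1}.

Part (a) is the main point. The proof in \cite{Park1} resolves $B$ by line bundles on a product of projective spaces. This loses the geometry of $f$, and the resulting bound depends only on the smallest degree, so it does not grow with $d$. We keep Park's filtration of the kernel bundle, but we show that cohomology of a graded piece forces $X$ to contain a subvariety with small projections (Theorem \ref{thm_pieces}). Some pieces do have cohomology in the range of (a). We prove that it cancels by assembling those pieces into a globally generated bundle pulled back by $f$.

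\medskip

Duality gives the other end of each row.

\begin{headthm}\label{thmB}
Suppose that $X$ is smooth and that $B$ is a vector bundle with $H^i(X,B)=0$ for $0<i<n$. Put $B^\dagger=B^\vee\otimes\omega_X$. There is a constant $C$ such that the following hold for all $d\ge0$, $e\ge C$ and $1\le q\le n$:
\begin{enumerate}[\rm (a)]
\item If $K_{p,q}(B;L)\ne0$, then $p+1\ge\lambda_{q-1}(B)/C$ and $r-p\ge\lambda_{n-q}(B^\dagger)/C$.
\item $K_{p,q}(B;L)\ne0$ for $C\lambda_{q-1}(B)\le p\le r-C\lambda_{n-q}(B^\dagger)$.
\end{enumerate}
\end{headthm}

On many varieties, the same method allows $L$ to approach the boundary of the nef cone in an arbitrary way. For $2\le q\le n$ we set
$$
\nu_q(L):=\min\big\{(L^{q-1}\cdot H\cdot W)\;\big|\;W\subseteq X\text{ a subvariety of dimension }q\big\}.
$$

\begin{headthm}[Theorem \ref{thm_several}]\label{thmC}
Suppose that the nef line bundles on $X$ form a finitely generated semigroup, and that each of them is semiample and has no higher cohomology. There is a constant $C$ such that the following hold for $2\le q\le n$ and every line bundle $L$ of degree at least $C$ on all curves:
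\begin{enumerate}[\rm (a)]
\item $K_{p,q}(\OO_X;L)=0$ for $p\le\nu_q(L)/C$.
\item $K_{p,q}(\OO_X;L)\ne0$ for $C\nu_q(L)\le p\le r/2$.
\end{enumerate}
\end{headthm}

The hypothesis holds for normal projective toric varieties and for flag varieties, by the vanishing theorems of Demazure and Kempf. It also holds for varieties of Fano type in characteristic zero, by the cone, basepoint-free and Kawamata--Viehweg theorems. We make no attempt to optimize the constants.

\medskip

We give three applications. We decide when property $N_p$ improves without bound under semiample growth (Corollary \ref{cor_Np}). We locate both ends of every row for Segre--Veronese embeddings with unbalanced degrees (Corollary \ref{cor_SV}), which confirms up to a constant factor the sharpness that Bruce expected for her upper bounds. Finally, we relate the beginning of row $q$ for a lattice polytope to the boundaries of its $q$-dimensional faces (Corollary \ref{cor_toric}).

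\smallskip

Section \ref{sec_prelim} collects notation and preliminary facts. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec_main}, and Theorem \ref{thmC} in Section \ref{sec_several}. Section \ref{sec_app} contains the applications. Here is a first example.

\begin{example}
Let $f:X\to\PP^3$ be the blowup of a line or of a point, and let $A=f^*\OO(1)$. Let $B$ be $\OO_X$ or $\omega_X$, so that $R^if_*B=0$ for $i>0$.

For the line, the fibers have dimension at most one. Hence $R^1f_*(B|_Z)=0$ for every $Z$, and $\alpha_j(B)=j$. For the point, curves of large degree in the exceptional plane give $\alpha_1(B)=0$. Here $R^2f_*(B|_Z)=0$ and $R^1f_*(B|_Z)$ has finite support, so $\alpha_2(B)=2$.

For $B=\OO_X$ and $d\ge e\gg0$, Theorem \ref{thmB} gives the following orders for the first nonzero column of each row and for the distance from the last one to $r$.
$$
\begin{array}{c|cc|cc}
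 &\multicolumn{2}{c|}{\text{line}}&\multicolumn{2}{c}{\text{point}}\\
q&\text{first}&r-\text{last}&\text{first}&r-\text{last}\\ \hline
1&1&d^2&1&d^2\\
2&d&d&e&e\\
3&d^2&1&d^2&1
\end{array}
$$
\end{example}

\section{Notation and Preliminaries}\label{sec_prelim}

We prove all estimates inside a product of projective spaces. The theorems of the Introduction are reduced to this situation afterwards. Varieties are reduced and irreducible.

\begin{setup}\label{setup}
Let $X\subseteq\PP=\PP^{m_1}\times\cdots\times\PP^{m_k}$ be a closed subvariety of dimension $n\ge2$, with all $m_i\ge1$, and let $B$ be a coherent sheaf with support $X$. For $0\le l\le k$, let $\Pi_l:\PP\to\PP_l:=\PP^{m_1}\times\cdots\times\PP^{m_l}$ be the projection. Let
$$
L=\OO_X(\bd),\qquad \bd=(d_1,\ldots,d_k),\qquad d_1\ge\cdots\ge d_k .
$$
Put $N=m_1+\cdots+m_k$ and $\gamma=(2N)^N$.

A \emph{constant} may depend on the embedding and on the sheaves and subschemes that have been fixed. It never depends on $\bd$ or on the exterior powers considered. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. \emph{We always assume that $d_k$ exceeds a suitable constant.}
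\end{setup}

A fixed coherent sheaf on $\PP$ has no higher cohomology after twisting by $\OO(\bd)$ with $d_k\gg0$, as one sees from a resolution by sums of line bundles. So we may assume that $H^i(B\otimes L^m)=0$ for $i,m\ge1$ and that $H^0(\PP,\OO(\bd))\to V$ is surjective.

\subsection{Kernel bundles}
Let $M_L$ be the kernel of $V\otimes\OO_X\to L$, and put $F_s:=\Wedge^{s-1}M_L\otimes L$. There are exact sequences
\begin{equation}\label{eq_koszul}
0\to\Wedge^sM_L\to\Wedge^sV\otimes\OO_X\xrightarrow{\ \partial\ }F_s\to0 .
\end{equation}
The next lemma is standard (see \cite{Green,EL}).

\begin{lemma}\label{lem_kernel}
Assume Setup \ref{setup}.
\begin{enumerate}[\rm (i)]
\item If $q\ge2$, then $K_{p,q}(B;L)\cong H^{q-1}(F_{p+q}\otimes B)$.
\item If $X$ and $B$ are as in Theorem \ref{thmB} and $1\le q\le n-1$, then $K_{p,q}(B;L)$ is dual to $H^{n-q}(F_{r+1-p-q}\otimes B^\dagger)$.
\end{enumerate}
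\end{lemma}
\begin{proof}
The group $K_{p,q}(B;L)$ is the cokernel of $\Wedge^{p+1}V\otimes H^0(B\otimes L^{q-1})\to H^0(F_{p+1}\otimes B\otimes L^{q-1})$. Repeated use of \eqref{eq_koszul} gives (i). Under the hypotheses of (ii), one more use gives $K_{p,q}(B;L)\cong H^q(\Wedge^{p+q}M_L\otimes B)$. Now apply Serre duality and $\Wedge^sM_L^\vee\cong F_{r+1-s}$.
\end{proof}

\subsection{Projections and degrees}
For $\ba\in\NN^k$ write $\bd^\ba=\prod d_i^{a_i}$ and $|\ba|=\sum a_i$. With $d_{k+1}=1$ we have $\bd^\ba=\prod_i(d_i/d_{i+1})^{a_1+\cdots+a_i}$. Therefore
\begin{equation}\label{eq_abel}
\bd^\ba\le\bd^\bc\quad\text{whenever}\quad a_1+\cdots+a_i\le c_1+\cdots+c_i\ \text{ for all } i .
\end{equation}

\begin{definition}
Let $Z\subseteq X$ be a closed subscheme of dimension at least $j$, and put $\rho_i=\min\{j,\dim\Pi_i(Z)\}$. The \emph{$j$-th weight} of $Z$ is $w_j(Z):=\prod_{i=1}^kd_i^{\rho_i-\rho_{i-1}}$.
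\end{definition}

We use two results of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang. For $J\subseteq\{1,\ldots,k\}$, let $\rho(J)$ be the dimension of the projection of $Z$ to the factors in $J$. First, the multigraded Hilbert polynomial of $Z$ has degree $\rho(J)$ in the variables indexed by $J$ \cite[Proposition 3.1]{CCLMZ}. Second, if $Z$ is a variety, then $\rho$ is submodular, and the multidegree of type $\ba$, where $|\ba|=\dim Z$, is positive exactly when $\sum_{i\in J}a_i\le\rho(J)$ for all $J$ \cite[Theorem A, Proposition 5.1]{CCLMZ}.

\begin{lemma}\label{lem_weights}
Fix a closed subscheme $Z\subseteq X$, and put $D=\OO_X(1,\ldots,1)$.
\begin{enumerate}[\rm (i)]
\item If $\dim Z=j$, then $h^0(L|_Z)\lesssim w_j(Z)$.
\item If $Z$ is a variety of dimension $j+1$, then $w_j(Z)\le(L^j\cdot D\cdot Z)\lesssim w_j(Z)$.
\item If $Z\ne X$, then $h^0(L|_Z)\lesssim r/d_k$.
\end{enumerate}
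\end{lemma}
\begin{proof}
The number $h^0(L|_Z)$ is the value at $\bd$ of the Hilbert polynomial of $Z$. The upper bounds in (i) and (ii) follow by applying \eqref{eq_abel} to each monomial.

Let $Z$ be a variety. By submodularity, the vector with entries $\dim\Pi_i(Z)-\dim\Pi_{i-1}(Z)$ satisfies the inequalities above. The corresponding multidegree is thus a positive integer, and this gives the lower bound in (ii).

In particular, the top-degree part of the Hilbert polynomial of $X$ has value $\gtrsim w_n(X)$. By \eqref{eq_abel}, every monomial of degree less than $n$ in the Hilbert polynomial of $X$, or of a closed subscheme of $X$, has value at most $w_n(X)/d_k$. Hence $r\gtrsim w_n(X)$, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem_divisor}
Every subvariety $W\subseteq X$ of dimension $j+1\ge1$ contains a closed subscheme $Z$ of dimension $j$ with $H^j(Z,B|_Z)\ne0$.
\end{lemma}
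\begin{proof}
Let $\cG\ne0$ be the quotient of $B|_W$ by its torsion, and let $Z$ be a divisor on $W$ in the class $mD$. By duality, $h^{j+1}(\cG(-mD))=\dim\operatorname{Hom}(\cG,\omega_W(mD))$ tends to infinity with $m$. For $m\gg0$ the map $H^{j+1}(\cG(-mD))\to H^{j+1}(\cG)$ therefore has a kernel, and so $H^j(\cG|_Z)\neq0$. Since $\dim Z=j$, this group is a quotient of $H^j(B|_Z)$.
\end{proof}

\subsection{Quotients of exterior powers}\label{sub_quot}
For $0\le i\le k$ consider the bundle
$$
V_i:=\OO(d_1,\ldots,d_i)\otimes\bigotimes_{h>i}H^0(\PP^{m_h},\OO(d_h))
$$
on $\PP_i$. We omit pullbacks along projections from the notation. Evaluating one factor at a time gives surjections $V_0\to V_1\to\cdots\to V_k$. Put $G_i=\ker(V_{i-1}\to V_i)$ and $M_i=\ker(V_0\to V_i)$.

Fix $s\ge1$. Let $T_l$ be the set of integer sequences $\bt=(t_0,\ldots,t_l)$ with $s=t_0\ge\cdots\ge t_l\ge0$, ordered componentwise. For $\bt\in T_l$ put
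$$
\gr_\bt:=\Wedge^{t_0-t_1}G_1\otimes\cdots\otimes\Wedge^{t_{l-1}-t_l}G_l\otimes\Wedge^{t_l}V_l ,
$$
and let $\Phi_\bt\subseteq\Wedge^sV_0$ be the image of $\Wedge^{t_0-t_1}M_1\otimes\cdots\otimes\Wedge^{t_{l-1}-t_l}M_l\otimes\Wedge^{t_l}V_0$. An \emph{upper set} is a subset $\cU\subseteq T_l$ closed under passing to larger elements. It defines the sheaf
$$
Q(\cU):=\Wedge^sV_0\Big/\sum_{\bt\notin\cU}\Phi_\bt\qquad\text{on }\PP_l .
$$

\begin{remark}\label{rem_quot}
Choose a local frame of $V_0$ adapted to $M_1\subseteq\cdots\subseteq M_l$. Then $\Phi_\bt$ is spanned by the wedge monomials that have at most $t_i$ factors outside $M_i$ for every $i$. This gives the following facts.
\begin{enumerate}[\rm (i)]
\item $Q(\cU)$ is a globally generated vector bundle.
\item For upper sets $\cU\subseteq\cU'$, the kernel of $Q(\cU')\to Q(\cU)$ has a filtration with quotients $\gr_\bt$, $\bt\in\cU'\setminus\cU$.
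\item If $\cU\subseteq T_l$ is the preimage of an upper set $\cU'\subseteq T_i$ with $i<l$, then $Q(\cU)$ is the pullback of $Q(\cU')$.
\item If $\cU=\{\bt\in T_k\mid t_k\ge1\}$, then $Q(\cU)=\Wedge^{s-1}M_k\otimes\OO(\bd)$. Since $M_k|_X$ is the sum of $M_L$ and a trivial bundle, $F_s$ is a direct summand of $Q(\cU)|_X$.
\end{enumerate}
\end{remark}

\section{The range of syzygies under semiample growth}\label{sec_main}

This section contains the proofs of Theorems \ref{thmA} and \ref{thmB}. Setup \ref{setup} remains in force.

Our first step concerns line bundles on $Y=(\PP^1)^m$. Let $\pi_h$ be the projection to the first $h$ factors. We say that a subvariety $W\subseteq Y$ is \emph{bounded by} $S\subseteq\{1,\ldots,m\}$ if $\dim\pi_h(W)\le|S\cap\{1,\ldots,h\}|$ for all $h$. The induction below is in the spirit of the vanishing theorems of Fujita and K\"uronya (see \cite{Kuronya}).

\begin{lemma}\label{lem_lines}
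For every coherent sheaf $\cG$ on $Y$ and every integer $c\ge1$ there is $C$ with the following property. Let $S\subseteq\{1,\ldots,m\}$, let $\tau_0\ge\cdots\ge\tau_m\ge1$ be integers, and let $\bu\in\ZZ^m$ satisfy
$$
u_h\ge-c\,\tau_{h-1}\ \text{ for all }h,\qquad u_h\ge C\tau_h\ \text{ for }h\notin S .
$$
If $H^q(\cG(\bu))\ne0$, then $\Supp\cG$ contains a $q$-dimensional subvariety bounded by a $q$-element subset of $S$.
\end{lemma}
\begin{proof}
We argue by induction on $\dim\Supp\cG$, for all $c$ at once. The assertion is preserved by extensions. It is also preserved by a fixed twist, after increasing $c$ and $C$. Using a multigraded prime filtration, we may thus assume that $\cG=\OO_E$ for a subvariety $E$. Put
$$
J=\{h\mid\dim\pi_h(E)>\dim\pi_{h-1}(E)\}.
$$
Then $|J|=\dim E$, and $\pi_h(E)\to\pi_{h-1}(E)$ is generically finite for $h\notin J$.

\smallskip
\emph{Case 1: $J\cap S$ contains a $q$-element set $S'$.} Take a general point $x\in E$. Let $W$ be an irreducible component through $x$ of
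$$
\{y\in E\mid y_h=x_h\text{ for all }h\in J\setminus S'\}.
$$
Then $\dim W\ge q$. For $h\notin S'$, the map $\pi_h(W)\to\pi_{h-1}(W)$ has a finite fiber over $\pi_{h-1}(x)$, so its source and target have the same dimension. Hence $W$ is bounded by $S'$, and $\dim W=q$.

\smallskip
\emph{Case 2: $|J\cap S|<q$.} For $h\notin J$, the direct image of $\OO_{\pi_h(E)}(-\be_h)$ on $\pi_{h-1}(E)$ is nonzero. So we can fix $a\ge1$ such that $\OO_E(-\bv_h)$ has a nonzero section for each $h\notin J$, where
$$
\bv_h:=\be_h-a(\be_1+\cdots+\be_{h-1}).
$$
Let $E_h\subsetneq E$ be the zero scheme of this section. For all $\bw\in\ZZ^m$ we have an exact sequence
\begin{equation}\label{eq_step}
0\to\OO_E(\bw+\bv_h)\to\OO_E(\bw)\to\OO_{E_h}(\bw)\to0 .
\end{equation}
Resolving $\OO_E$ by sums of line bundles and using the K\"unneth formula, we find an integer $C_0\ge1$ such that $H^q(\OO_E(\bw))=0$ whenever fewer than $q$ entries of $\bw$ are less than $C_0$.

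Put $b_h=0$ for $h\in J$. For $h\notin J$ define $b_h=C_0+c+a\sum_{i>h}b_i$ by descending recursion. Set
$$
b=a\sum_hb_h,\qquad \bu'=\bu+\sum_{h\notin J}b_h\tau_{h-1}\bv_h .
$$
Pass from $\bu$ to $\bu'$ by adding one vector $\bv_h$ at a time. Every vector $\bw$ that occurs satisfies $w_h\ge u_h-b\tau_h$. Thus $w_h\ge-(c+b)\tau_{h-1}$ for all $h$, and $w_h\ge(C-b)\tau_h$ for $h\notin S$. For large $C$, the inductive hypothesis with $c+b$ in place of $c$ applies to all the sheaves $\OO_{E_h}(\bw)$. If one of them has nonzero $H^q$, we are done.

Otherwise \eqref{eq_step} shows that $H^q(\OO_E(\bu'))\to H^q(\OO_E(\bu))$ is surjective. For $h\notin J$ we have
$$
u'_h\ge\Big(b_h-c-a\sum_{i>h}b_i\Big)\tau_{h-1}\ge C_0 ,
$$
and for $h\notin S$ we have $u'_h\ge C-b\ge C_0$. Since $|J\cap S|<q$, it follows that $H^q(\OO_E(\bu'))=0$. This contradicts $H^q(\OO_E(\bu))\ne0$.
\end{proof}

We now transfer this to the bundles $\gr_\bt$. The finite cover and the filtration in the next proof are obtained by iterating Park's construction \cite{Park1}.

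\begin{theorem}\label{thm_pieces}
Fix $1\le l\le k$ and a coherent sheaf $\cG$ on $\PP_l$. If $\bt\in T_l$ and $H^q(\gr_\bt\otimes\cG)\ne0$, then there are $\ba\in\NN^l$ with $|\ba|=q$ and a $q$-dimensional subvariety $W\subseteq\Supp\cG$ such that
$$
d_i^{a_i}\,t_i\le\gamma\,t_{i-1}\quad\text{and}\quad\dim\Pi_i(W)\le a_1+\cdots+a_i\qquad\text{for }1\le i\le l .
$$
\end{theorem}
\begin{proof}
We first treat one factor. Let $R_c$ be the space of binary forms of degree $c$, and view $\PP^\mu$ as the space of lines in $R_\mu$. Multiplication of linear forms is a finite flat morphism $(\PP^1)^\mu\to\PP^\mu$, under which $\OO(1)$ pulls back to $\OO(1,\ldots,1)$.

The direct image of $\OO(0,1,\ldots,\mu-1)$ is a trivial bundle (cf.\ \cite{ES}). Indeed, by the K\"unneth formula its twists have no intermediate cohomology, so it is a sum of line bundles by Horrocks' criterion. Its twists by $-1,\ldots,-\mu$ have no cohomology at all, so each summand is trivial.

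On $\PP^1$, multiplication by the tautological linear form dualizes to an exact sequence $0\to\OO(-c)\to R_c^\vee\otimes\OO\to R_{c-1}^\vee\otimes\OO(1)\to0$. Taking symmetric powers gives
$$
0\to\Sym^{d-1}(R_c^\vee)\otimes\OO(-c)\to\Sym^d(R_c^\vee)\otimes\OO\to\Sym^d(R_{c-1}^\vee)\otimes\OO(d)\to0 .
$$
Use these surjections for $c=\mu,\ldots,1$ on the successive factors of $(\PP^1)^\mu$. Their composite is the pullback of the evaluation map of $\OO_{\PP^\mu}(d)$.

Now let $\sigma:Y=(\PP^1)^m\to\PP_l$ be the product of these covers, where $m=m_1+\cdots+m_l$. There is a line bundle $U$ on $Y$, independent of $\bd$, with $\sigma_*U$ trivial. The factors of $Y$ form $l$ consecutive blocks, and we put $\delta_h=d_i$ for $h$ in the $i$-th block. By the previous paragraph, $\sigma^*G_i$ is filtered by sums of copies of
$$
\OO(\delta_1,\ldots,\delta_{h-1},-c_h,0,\ldots,0),
$$
where $h$ runs over the $i$-th block and $1\le c_h\le N$. Hence $\sigma^*\gr_\bt$ is filtered by line bundles $\OO(\bu)$ with
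$$
u_h=\delta_h\tau_h-c_h(\tau_{h-1}-\tau_h),
$$
where $\tau_0\ge\cdots\ge\tau_m\ge0$ and $\tau_{m_1+\cdots+m_i}=t_i$ for $0\le i\le l$. By the projection formula, one of them satisfies $H^q\big((\sigma^*\cG\otimes U)(\bu)\big)\ne0$.

Put $S=\{h\mid\delta_h\tau_h\le2N\tau_{h-1}\}$. We have $u_h\ge-N\tau_{h-1}$ for all $h$. For $h\notin S$ we have $\tau_h\ge1$ and $u_h\ge d_k\tau_h/2$. Since $d_k$ is large, Lemma \ref{lem_lines} applies to the fixed sheaf $\sigma^*\cG\otimes U$ and the integers $\max\{\tau_h,1\}$. It yields a $q$-dimensional subvariety $W'\subseteq\sigma^{-1}(\Supp\cG)$ bounded by a $q$-element set $S'\subseteq S$.

Let $W=\sigma(W')$, and let $a_i$ be the number of elements of $S'$ in the $i$-th block. The bounds on $\dim\Pi_i(W)$ are then clear. Along the $i$-th block, chain the inequalities $d_i\tau_h\le2N\tau_{h-1}$ for $h\in S'$ and $\tau_h\le\tau_{h-1}$ for $h\notin S'$. This gives $d_i^{a_i}t_i\le(2N)^{a_i}t_{i-1}\le\gamma t_{i-1}$.
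\end{proof}

\begin{corollary}\label{cor_crude}
If $H^j(F_s\otimes B)\ne0$, then $X$ contains a $j$-dimensional subvariety $W$ with $w_j(W)\le\gamma^ks$.
\end{corollary}
\begin{proof}
By Remark \ref{rem_quot}, $H^j(\gr_\bt\otimes B)\ne0$ for some $\bt\in T_k$ with $t_k\ge1$. Theorem \ref{thm_pieces} and \eqref{eq_abel} give $w_j(W)\le\bd^\ba\le\gamma^ks$.
\end{proof}

This bound is not sharp, because subschemes with $H^j(Z,B|_Z)=0$ should not count. To discard them, write $f:X\to\PP^{m_1}$ for the first projection. For integers $j\ge1$ and $0\le\alpha\le j$, consider the condition
\begin{equation}\label{eq_star}
H^j(Z,B|_Z)=0\ \text{ for all closed subschemes $Z$ with $\dim Z=j$ and $\dim f(Z)<\alpha$.}
\end{equation}

\begin{lemma}\label{lem_support}
Suppose that \eqref{eq_star} holds with $\alpha\ge1$.
\begin{enumerate}[\rm (i)]
\item Let $Z\subseteq X$ be a closed subscheme with $\dim f(Z)<\alpha$. Then $\dim Z\le j$, and $H^j(Q\otimes B|_Z)=0$ for every globally generated vector bundle $Q$ on $X$.
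\item If $i>j-\alpha$, then $\dim\Supp R^if_*B<\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The bound on $\dim Z$ follows from Lemma \ref{lem_divisor} and \eqref{eq_star}. Thus $H^j$ is right exact for sheaves on $Z$, and $Q\otimes B|_Z$ is a quotient of a sum of copies of $B|_Z$.

(ii) Suppose that $\Supp R^if_*B$ contains a subvariety $W$ of dimension $\alpha$. Put $X'=f^{-1}(W)$, $\cG=B|_{X'}$ and $b=j-\alpha+1$. By (i), the preimage of a hyperplane section of $W$ has dimension at most $j$. So the components of $X'$ that dominate $W$ have dimension at most $j+1$, and the fiber of $f$ over the generic point of $W$ has dimension at most $b$.

It follows that $i=b$, and that near this point $R^bf_*$ is right exact and commutes with base change. Hence $R^bf_*\cG$ has support $W$, while the sheaves $R^{h}f_*\cG$ with $h>b$ have supports of dimension less than $\alpha$.

Write $\cG(-m)=\cG\otimes f^*\OO(-m)$ and consider its Leray spectral sequence. By duality on $W$, the dimension of $E_2^{\alpha,b}$ grows like $m^\alpha$. The differentials leaving this position vanish, and those entering it come from spaces of dimension $O(m^{\alpha-1})$. Therefore $h^{j+1}(\cG(-m))>h^{j+1}(\cG)$ for $m\gg0$.

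Let $Z\subset X'$ be the preimage of a general hypersurface section of $W$ of degree $m$. The exact sequence $0\to\cG(-m)\to\cG\to B|_Z\to0$ gives $H^j(B|_Z)\neq0$. This contradicts (i).
\end{proof}

We can now prove the main vanishing theorem.

\begin{theorem}\label{thm_vanishing}
Assume Setup \ref{setup} and \eqref{eq_star}. Then $H^j(F_s\otimes B)=0$ whenever $\gamma^ks<d_1^{\alpha}d_k^{\,j-\alpha}$.
\end{theorem}
\begin{proof}
Put $\theta=d_k^{\,j-\alpha}$, and consider the upper sets
$$
\cU=\{\bt\in T_k\mid t_k\ge1\},\qquad\cU_1=\{\bt\in T_k\mid t_1\ge\theta\},\qquad\cU_0=\cU\cap\cU_1 .
$$
By Remark \ref{rem_quot}(iv), it suffices to show that $H^j(Q(\cU)\otimes B)=0$. We use the maps
$$
H^j(Q(\cU)\otimes B)\longrightarrow H^j(Q(\cU_0)\otimes B)\longleftarrow H^j(Q(\cU_1)\otimes B).
$$

\emph{Step 1: the left map is injective.} Suppose that $H^j(\gr_\bt\otimes B)\ne0$ for some $\bt\in\cU\setminus\cU_0$, and take $\ba$ as in Theorem \ref{thm_pieces}. Since $t_k\ge1$,
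$$
d_k^{\,j-a_1}\le\prod_{i\ge2}d_i^{a_i}\le\gamma^{k-1}t_1<\gamma^{k-1}d_k^{\,j-\alpha}.
$$
As $d_k$ is large, this forces $a_1\ge\alpha$. Then $d_1^\alpha d_k^{\,j-\alpha}\le\bd^\ba\le\gamma^ks$, contrary to the hypothesis. So no such $\bt$ exists, and Remark \ref{rem_quot}(ii) gives the injectivity.

If $\alpha=0$, then $\theta>s$, so $\cU_0$ is empty and the proof is finished. From now on let $\alpha\ge1$.

\smallskip
\emph{Step 2: the right map is surjective.} If $t_1\ge\theta$ and $d_1^{a_1}t_1\le\gamma s$, then $a_1<\alpha$. So if $H^{j+1}(\gr_\bt\otimes B)\ne0$ for some $\bt\in\cU_1$, Theorem \ref{thm_pieces} gives a subvariety $W\subseteq X$ with $\dim W=j+1$ and $\dim f(W)<\alpha$. This is excluded by Lemma \ref{lem_support}(i). Remark \ref{rem_quot}(ii) now gives the surjectivity.

\smallskip
\emph{Step 3: the group on the right vanishes.} We have $Q(\cU_1)|_X=f^*Q$, where $Q$ is the globally generated bundle on $\PP^{m_1}$ attached to $\{\bt\in T_1\mid t_1\ge\theta\}$. Apply Theorem \ref{thm_pieces} with $l=1$ to the finitely many sheaves $R^if_*B$. As in Step 2, we get
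\begin{equation}\label{eq_base}
H^a(Q\otimes R^if_*B)=0\qquad\text{for all }a\ge\alpha\text{ and all }i .
\end{equation}

By Lemma \ref{lem_support}(ii), there is an ideal sheaf $\cI$ on $\PP^{m_1}$ whose zero set has dimension less than $\alpha$ and contains $\Supp R^if_*B$ for all $i>j-\alpha$. We construct subsheaves $B=B_0\supseteq B_1\supseteq\cdots\supseteq B_\alpha$, each of the form $\cI^mB$, such that
$$
R^if_*B_{h+1}\to R^if_*B_h\quad\text{is zero for all }i>j-\alpha .
$$
Given $B_h$, these sheaves $R^if_*B_h$ are killed by a power of $\cI$. By \cite[(3.3.2)]{EGA}, there is $m_0$ such that the image of $R^if_*(\cI^mB_h)$ lies in $\cI^{m-m_0}R^if_*B_h$ for all $m\ge m_0$. So we can take $B_{h+1}=\cI^mB_h$ with $m\gg0$.

Let $\mathrm{Fil}^\bullet$ be the Leray filtration of $H^j(f^*Q\otimes B_h)$. Its $a$-th graded piece is functorially a subquotient of $H^a(Q\otimes R^{j-a}f_*B_h)$. Thus the inclusion $B_{h+1}\subseteq B_h$ sends $\mathrm{Fil}^a$ into $\mathrm{Fil}^{a+1}$ for every $a<\alpha$. The image of
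$$
H^j(f^*Q\otimes B_\alpha)\to H^j(f^*Q\otimes B)
$$
therefore lies in $\mathrm{Fil}^\alpha$, which is zero by \eqref{eq_base}. So $H^j(f^*Q\otimes B)$ injects into $H^j(f^*Q\otimes B/B_\alpha)$. Finally, $B/B_\alpha=B|_Z$ for a closed subscheme $Z$ with $\dim f(Z)<\alpha$, and the last group vanishes by Lemma \ref{lem_support}(i).
\end{proof}

The matching nonvanishing statement is a variant of the secant construction of Ein and Lazarsfeld \cite{EL} that works for an arbitrary subscheme.

\begin{proposition}\label{prop_nonvanishing}
Fix a closed subscheme $Z\subset X$ of dimension $j\le n-1$ with $H^j(Z,B|_Z)\ne0$. There is a closed subscheme $Z'$ of dimension at most $n-j-1$, independent of $\bd$, such that $H^j(F_s\otimes B)\ne0$ for all $s$ in the nonempty range
$$
h^0(L|_Z)\le s\le r+1-h^0(L|_{Z'}).
$$
\end{proposition}
\begin{proof}
Let $\cI$ be the ideal generated by $j+1$ general sections of $\OO_X(1,\ldots,1)$. Its zero set has dimension $n-j-1$ and misses $Z$. The complement $X^\circ$ is covered by $j+1$ affine open sets, so $H^j(X^\circ,B)\to H^j(Z,B|_Z)$ is surjective. Moreover $H^j(X^\circ,B)=\varinjlim_m\Ext^j_X(\cI^m,B)$; this follows from the analogous formula for local cohomology \cite[Theorem 2.8]{LC} and the five lemma. So we can choose $m$ and $\eta\in\Ext^j_X(\cI^m,B)$ with nonzero image $\eta_Z\in H^j(Z,B|_Z)$. Let $Z'$ be defined by $\cI^m$.

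Since $d_k$ is large, $V\to H^0(L|_Z)\oplus H^0(L|_{Z'})$ is surjective. Thus the stated range is nonempty, and for $s$ in it there is an $s$-dimensional subspace $V'\subseteq H^0(\cI^m\otimes L)$ mapping onto $H^0(L|_Z)$. Let $\omega$ generate $\Wedge^sV'$. The section $\partial\omega$ of $F_s$ vanishes on $Z'$, so it defines a map $F_s^\vee\to\cI^m$. Pulling back $\eta$ along this map gives a class $\xi\in H^j(F_s\otimes B)$ with $\xi|_Z=(\partial\omega)|_Z\cdot\eta_Z$.

Choose a complement of $V'$ in $V$ consisting of sections that vanish on $Z$. The projection $V\to V'$ maps $M_L|_Z$ to $M'=\ker(V'\otimes\OO_Z\to L|_Z)$, a bundle of rank $s-1$. The induced map
$$
F_s|_Z\to\Wedge^{s-1}M'\otimes L|_Z\cong\Wedge^sV'\otimes\OO_Z
$$
sends $\partial\omega$ to $\omega$. It therefore sends $\xi|_Z$ to $\omega\otimes\eta_Z\ne0$, and so $\xi\ne0$.
\end{proof}

It remains to place the line bundles of the Introduction in Setup \ref{setup}. We adapt the reduction of \cite{Raicu}.

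\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $m$ such that $A_1=mA$ is globally generated. We may fix the remainder $d_0$ of $d$ modulo $m$, and we put $P'=P+d_0A$. Choose $t\ge1$ such that
$$
A_2=tH+P'-A_1,\quad A_3=tH-P'-A_1,\quad A_4=tH-A_1,\quad A_5=(t+1)H-A_1
$$
are very ample. Every large $e$ can be written as $e=(2x+1)t+yt+z(t+1)$ with positive integers $x,y,z\asymp e$. For instance, take $x=\lfloor e/(8t)\rfloor$ and $z\equiv e \pmod t$ with $x\le z<x+t$. Then
$$
L=\big(\lfloor d/m\rfloor+2x+1+y+z\big)A_1+(x+1)A_2+xA_3+yA_4+zA_5 .
$$
After reordering the last four factors, we are in Setup \ref{setup} for one of finitely many embeddings. The first projection is $f$, and $d_1\asymp d+e$ and $d_2,\ldots,d_5\asymp e$.

Put $j=q-1$. Condition \eqref{eq_star} holds with $\alpha=\alpha_j(B)$, and $d_1^\alpha d_5^{\,j-\alpha}\asymp\lambda_j(B)\ge e$. So (a) follows from Theorem \ref{thm_vanishing} and Lemma \ref{lem_kernel}(i).

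For (b), apply Proposition \ref{prop_nonvanishing} to a subscheme $Z$ attaining $\alpha_j(B)$. By Lemma \ref{lem_weights} we have $h^0(L|_Z)\lesssim w_j(Z)\asymp\lambda_j(B)$ and $h^0(L|_{Z'})\lesssim r/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Note that $\lambda_0=1$. The first inequality in (a) is trivial for $q=1$, and it follows from Theorem \ref{thmA} for $q\ge2$. For $q\le n-1$, the second follows from Lemma \ref{lem_kernel}(ii) and Theorem \ref{thm_vanishing} applied to $B^\dagger$. For $q=n$, Lemma \ref{lem_kernel}(i) gives $F_{p+n}\neq0$, so $r-p\ge n-1\ge1$.

For (b), Theorem \ref{thmA} gives nonvanishing for $C\lambda_{q-1}(B)\le p\le r/2$ when $q\ge2$. Lemma \ref{lem_kernel}(ii) and Proposition \ref{prop_nonvanishing} for $B^\dagger$ give nonvanishing for $r/2\le p\le r-C\lambda_{n-q}(B^\dagger)$ when $q\le n-1$. This settles $2\le q\le n-1$. For $q=n$ and for $q=1$ the proposition is applied with $j=n-1$, so $Z'$ is finite and $h^0(L|_{Z'})$ is constant. The two ranges then extend to $p\le r-C$ and to $p\ge C$, respectively.
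\end{proof}

\section{Growth in several directions}\label{sec_several}

We now allow all the $d_i$ to have different orders of magnitude. In exchange we assume that $B$ has no higher direct images. Replacing $H$ by another ample bundle changes $\nu_q(L)$ by a bounded factor, so we may take $H=\OO_X(1,\ldots,1)$.

\begin{theorem}\label{thm_several}
Assume Setup \ref{setup}, and suppose that $R^i\Pi_{l*}B=0$ for all $i>0$ and $0\le l\le k$. There is a constant $C$ such that the following hold for $2\le q\le n$:
\begin{enumerate}[\rm (a)]
\item $K_{p,q}(B;L)=0$ for $p\le\nu_q(L)/C$.
\item $K_{p,q}(B;L)\ne0$ for $C\nu_q(L)\le p\le(1-C/d_k)\,r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $j=q-1$. The weight $w_j(W)$ of a $q$-dimensional subvariety depends only on $\bd$ and on the sequence $(\dim\Pi_i(W))_i$. Fix one subvariety for each of the finitely many sequences that occur. By Lemma \ref{lem_weights}(ii),
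\begin{equation}\label{eq_nu}
\nu_q(L)\asymp\min\{w_j(W)\mid W\subseteq X\text{ a subvariety of dimension }q\}.
\end{equation}
In each of the fixed subvarieties $W$, choose $Z$ as in Lemma \ref{lem_divisor}. Since $w_j(Z)\le w_j(W)$, part (b) follows from Proposition \ref{prop_nonvanishing} and Lemma \ref{lem_weights}.

For (a), suppose that $H^j(F_s\otimes B)\ne0$. By \eqref{eq_nu}, it is enough to find a $q$-dimensional subvariety of weight at most $\gamma^ks$. Consider the upper sets $\cU\subseteq\{\bt\in T_l\mid t_l\ge1\}$ with $H^j(Q(\cU)\otimes B)\ne0$. One exists for $l=k$ by Remark \ref{rem_quot}(iv). Choose one with $l$ as small as possible, and then with $\cU$ minimal under inclusion. Since $H^j(X,B)=0$, we have $l\ge1$.

The image of $\cU$ in $T_{l-1}$ is an upper set on which $t_{l-1}\ge1$. Let $\cU'\supseteq\cU$ be its preimage in $T_l$. The choice of $l$ gives $H^j(Q(\cU')\otimes B)=0$. Hence
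$$
H^{j+1}(\gr_\bt\otimes B)\ne0\quad\text{for some }\bt\in\cU'.
$$
There is a minimal element $\bt'$ of $\cU$ with $t'_i\le t_i$ for all $i<l$. Since $\cU\setminus\{\bt'\}$ is an upper set, the minimality of $\cU$ gives $H^j(\gr_{\bt'}\otimes B)\ne0$.

By the hypothesis on direct images, both groups can be computed on $\PP_l$ with $\Pi_{l*}B$ in place of $B$. Theorem \ref{thm_pieces} gives a vector $\ba$ and a $(j+1)$-dimensional subvariety $W\subseteq\Pi_l(X)$ for $\bt$, and a vector $\ba'$ with $|\ba'|=j$ for $\bt'$. Write $\Sigma_i$ and $\Sigma_i'$ for the sums of the first $i$ entries of $\ba$ and $\ba'$. Choose $0\le m\le l-1$ maximizing $\Sigma_m-\Sigma_m'$, and put
$$
\bc=(a_1,\ldots,a_m,a'_{m+1},\ldots,a'_l,0,\ldots,0)\in\NN^k .
$$
Since $t_m\ge t_m'\ge t_l'\ge1$, we have
$$
\bd^\bc\le\gamma^l\,\frac{s}{t_m}\cdot\frac{t'_m}{t'_l}\le\gamma^ks .
$$
By the choice of $m$, the $i$-th partial sum of $\bc$ is at least $\Sigma_i\ge\dim\Pi_i(W)$ for $i<l$, and it is at least $j$ for $i\ge l$. Take a subvariety $\widetilde W\subseteq X$ of dimension $j+1$ mapping onto $W$. Then \eqref{eq_abel} gives $w_j(\widetilde W)\le\bd^\bc\le\gamma^ks$.
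\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that no constant works. Then there are line bundles $L_m$, of degree at least $m$ on every curve, for which the conclusion fails with $C=m$. Write $L_m$ in terms of generators of the nef semigroup, and choose $m_0$ such that the $m_0$-th multiple of each generator is globally generated. After passing to a subsequence, each coefficient has a fixed residue modulo $m_0$, and it either is constant or tends to infinity. So
$$
L_m=P+\sum_ic_{m,i}A_i
$$
with $P$ fixed, each $A_i$ globally generated, and each $c_{m,i}\to\infty$. The bundle $G=\sum A_i$ is ample, because $L_m$ would have bounded degree on a curve contracted by $G$. Choose $t$ with $tG\pm P$ very ample, and let $x_m\to\infty$ slowly. In the expression
$$
L_m=(x_m+1)(tG+P)+x_m(tG-P)+\sum_i\big(c_{m,i}-(2x_m+1)t\big)A_i
$$
all coefficients then tend to infinity. Along a further subsequence their order is fixed, and we are in Setup \ref{setup} for a single embedding.

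Pullbacks of ample bundles from $\PP_l$ are nef, so they have no higher cohomology on $X$. This implies $R^i\Pi_{l*}\OO_X=0$ for $i>0$. Theorem \ref{thm_several} now gives a contradiction for $m\gg0$.
\end{proof}

Our arguments do not cover three or more independent scales in the presence of higher direct images. Theorems \ref{thmA} and \ref{thm_several} suggest the following statement.

\begin{question}
In Setup \ref{setup}, for $2\le q\le n$, is the first nonzero column of row $q$ always comparable to the least $L$-degree of a $(q-1)$-dimensional subscheme $Z$ with $H^{q-1}(Z,B|_Z)\ne0$?
\end{question}

\section{Applications}\label{sec_app}

We make the results explicit in three situations.

\subsection{Property $N_p$}
Let $p(L)$ be the least $p$ such that $K_{p,q}(\OO_X;L)\ne0$ for some $q\ge2$. Thus $L$ satisfies property $N_p$ exactly when $p<p(L)$.

\begin{corollary}\label{cor_Np}
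Let $L=P+dA+eH$ be as in Theorem \ref{thmA}. If all fibers of $f$ have dimension at most one and $R^1f_*\OO_X=0$, then $p(L)\asymp d+e$. In every other case $p(L)\asymp e$.
\end{corollary}
\begin{proof}
In the first case, a subscheme $Z$ with finite image has dimension at most one. Its group $H^1(\OO_Z)$ vanishes, because $R^1f_*\OO_Z$ is a quotient of $R^1f_*\OO_X$. So $\alpha_1(\OO_X)=1$, and \eqref{eq_star} holds with $\alpha=1$ for all $j\ge1$.

In the other cases $\alpha_1(\OO_X)=0$. This follows from Lemma \ref{lem_divisor} if some fiber has dimension at least two, and from base change for $R^1f_*$ otherwise. Condition \eqref{eq_star} with $\alpha=0$ is vacuous.

The lower bounds now follow from Theorem \ref{thm_vanishing}, and the upper bounds from Proposition \ref{prop_nonvanishing} with $j=1$.
\end{proof}

\subsection{Segre--Veronese varieties}
Let $X=\PP^{m_1}\times\cdots\times\PP^{m_k}$, $L=\OO(\bd)$, and $B=\OO(\mathbf b)$ for a fixed $\mathbf b\in\NN^k$. Let $\epsilon_1\le\cdots\le\epsilon_n$ be the list in which each $d_i$ appears $m_i$ times.

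For $k=2$ and $\mathbf b=0$, Bruce \cite[Theorem A]{Bruce} proved that row $q$ is nonzero from a column of order $\epsilon_1\cdots\epsilon_q$ up to a column at distance of order $\epsilon_1\cdots\epsilon_{n-q}$ from $r$. She expected the second bound to be asymptotically sharp. The vanishing theorem for products in \cite{Park1} is stated in terms of $\epsilon_1$ alone. We show that her second bound has the correct order, and that the first can be lowered by exactly a factor of order $\epsilon_1$.

\begin{corollary}\label{cor_SV}
There is a constant $C$ such that the following hold for $\epsilon_1\ge C$ and $1\le q\le n$:
\begin{enumerate}[\rm (a)]
\item If $K_{p,q}(B;L)\ne0$, then $p+1\ge\epsilon_2\cdots\epsilon_q/C$ and $r-p\ge\epsilon_1\cdots\epsilon_{n-q}/C$.
\item $K_{p,q}(B;L)\ne0$ for $C\epsilon_2\cdots\epsilon_q\le p\le r-C\epsilon_1\cdots\epsilon_{n-q}$.
\end{enumerate}
\end{corollary}
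\begin{proof}
The class of a subvariety of $X$ is a nonnegative integer combination of classes of products of linear spaces. Hence $\nu_q(L)\asymp\epsilon_2\cdots\epsilon_q$, and Theorem \ref{thm_several} applies to $B$.

For the other end, every $j$-dimensional subvariety has weight at least $\epsilon_1\cdots\epsilon_j$. Equality holds for a suitable product $Z$ of linear spaces, and $H^j(Z,B^\dagger|_Z)\ne0$ by the K\"unneth formula. Apply Corollary \ref{cor_crude} and Proposition \ref{prop_nonvanishing} to $B^\dagger$, and combine the two ends as in the proof of Theorem \ref{thmB}.
\end{proof}

\subsection{Lattice polytopes}
For toric surfaces, property $N_p$ is governed by the lattice perimeter of the polygon \cite{GP,Schenck}. The following is an asymptotic counterpart in all dimensions.

\begin{corollary}\label{cor_toric}
Fix the normal fan of an $n$-dimensional lattice polytope. There is a constant $C$ with the following property. Let $\Delta$ be a lattice polytope with this normal fan whose edges all have lattice length at least $C$, and let $(X,L)$ be the associated polarized toric variety. For $2\le q\le n$, the least $p$ with $K_{p,q}(\OO_X;L)\ne0$ lies within a factor $C$ of
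$$
\min\big\{\operatorname{vol}_{q-1}(\partial\Gamma)\;\big|\;\Gamma\text{ a $q$-dimensional face of }\Delta\big\},
$$
where $\operatorname{vol}_{q-1}(\partial\Gamma)$ is the sum of the normalized lattice volumes of the facets of $\Gamma$.
\end{corollary}
\begin{proof}
Every subvariety of $X$ degenerates under the torus to an effective invariant cycle. So $L$ has degree at least $C$ on every curve, and $\nu_q(L)$ is attained by the invariant subvariety $W$ of some face $\Gamma$. A fixed multiple of $H|_W$ is linearly equivalent to a combination of all the invariant prime divisors of $W$ with positive coefficients. Hence $(L^{q-1}\cdot H\cdot W)\asymp\operatorname{vol}_{q-1}(\partial\Gamma)$. As the edge lengths tend to infinity, $L-tH$ is nef for arbitrarily large $t$, so $\nu_q(L)/r$ tends to zero. The range in Theorem \ref{thmC}(b) is thus nonempty, and the result follows from that theorem.
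\end{proof}

\end{document}
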